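\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Growth of wetting droplets beyond the quasistationary approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of a wetting droplet from the vapor is studied with the full
time-dependent diffusion equation. A growth equation with memory is
derived, together with explicit error bounds. For droplets of equilibrium
shape, the linear growth of the radius known above the wetting temperature
turns out to be a transient. It is followed by exponential growth at an
exactly determined rate. At the wetting temperature the line tension
controls the shape, and new growth laws are obtained with their amplitudes.
For a liquid of finite viscosity the steady velocity of the edge of a
prewetting droplet is found exactly, and so is the criterion for a
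long-wave instability of this edge.
\end{abstract}
\maketitle

Near a first-order wetting transition a thin adsorbed film can be
metastable, and it then decays through the nucleation of droplets on the
wall \cite{deGennes,BonnRoss,Bonn}. The shapes and free energies of the
critical droplets have been studied in detail
\cite{Joanny,Bausch,Blokhuis,Iwamatsu}. Much less is known about the laws
by which they subsequently grow.

The diffusion-limited growth of a uniform layer was treated by Lipowsky and
Huse \cite{Lipowsky}, and that of a droplet by Burghaus \cite{Burghaus}.
The latter theory assumes that the vapor is quasistationary and that flow
inside the droplet is infinitely fast. For the radius $R$ it predicts
$R\propto t$ above the wetting temperature $T_w$, and a power law with an
exponent depending on the van der Waals forces at $T_w$. Later work has
coupled quasistationary vapor diffusion to film flow \cite{Sultan,Eggers}
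and has included binding to the wall \cite{Zhao}, but to my knowledge these
growth laws have not been revised.

A radius $R\propto t$, however, overtakes the diffusion length $\sqrt{Dt}$,
so that the approximation from which it follows must break down. In the
present paper the quasistationary approximation is dropped. This leads to
the growth equation (\ref{growth}) with the bounds (\ref{boundX}) and
(\ref{boundY}), and to the late-time laws (\ref{exp}) and (\ref{Twlaw}).
The droplet shape at $T_w$ is also recalculated, which changes the result
of Ref.~\cite{Burghaus} even within its own approximation. For prewetting
droplets the assumption of fast flow is then dropped as well, with the
results (\ref{velocity}) and (\ref{longwave}).

The starting point is the interface model
\begin{equation}
 {\cal H}_h[f]=\int d^2x\left[\frac\gamma2(\nabla f)^2+V(f)-hf\right]
\end{equation}
for the film thickness $f$. The potential has a minimum at a microscopic
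thickness $f_0$ and a tail $V\simeq af^{1-\sigma}$, with $\sigma=3$ for
nonretarded and $\sigma=4$ for retarded forces. Here and below $\simeq$
means that the ratio tends to one. The chemical potential $h$ is counted per
unit volume of liquid and corresponds to the vapor concentration
$c_\infty=c_0(1+\Gamma h)$. It is constant unless stated otherwise, so that
no droplets form in the bulk.

The droplet is the disk of radius $R$ in which $f$ exceeds a fixed
microscopic thickness $f_1>f_0$, and $\Omega$ is its volume above $f_0$. As
in Ref.~\cite{Burghaus}, its shape is taken to minimize ${\cal H}_0$ at
given $\Omega$, so that it has a uniform chemical potential $h_\Omega$.
Along the branch of growing droplets $R$ increases and $h_\Omega<h$
decreases with $\Omega$. The droplets are flat and the vapor is dilute
compared with the liquid density $n$. The boundary conditions can therefore
be imposed in the plane $z=0$ of the wall. The depletion
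$u=(c_\infty-c)/n$ vanishes initially and at infinity, and obeys
\begin{equation}
 \label{model}
 \partial_tu=D\Delta u\quad(z>0),\qquad
 u=\epsilon(t)\ \text{on the droplet},\qquad
 \partial_zu=0\ \text{on the rest of the wall},
\end{equation}
with $\epsilon=c_0\Gamma(h-h_\Omega)/n\ll1$. Conservation of particles
gives $\Omega(t)-\Omega(0)=\int u\,d^3r$. For a growing droplet both $R(t)$
and $\epsilon(t)$ are nondecreasing.

To obtain the growth equation, integrate $u$ over planes parallel to the
wall. The result solves the one-dimensional diffusion equation. Its boundary
value is $\pi\epsilon R^2+U$, where $U$ is the integral of $u$ over the wall
outside the droplet. A unit step in the boundary value produces the total
depletion $2\sqrt{Dt/\pi}$. By superposition,
\begin{equation}
 \label{growth}
 \Omega(t)-\Omega(0)=k*\left[\pi\epsilon R^2+U\right],\qquad
 k(t)=\sqrt{D/\pi t},
\end{equation}
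where $*$ denotes the convolution over $[0,t]$.

The term $U$ can be bounded without solving (\ref{model}). The maximum
principle gives $0\le u\le\epsilon(t)$. Comparison with a hemisphere of
fixed radius $R(t)$, held at $\epsilon(t)$ during the whole interval
$[0,t]$, gives
\begin{equation}
 \label{hemi}
 u\le\epsilon\,\frac Rr\,\erfc\frac{r-R}{2\sqrt{Dt}}
\end{equation}
at distances $r\ge R$ from the center. Hence
$0\le U\le4\epsilon R\sqrt{\pi Dt}$, and (\ref{growth}) yields
\begin{equation}
 \label{boundX}
 0\le\Omega(t)-\Omega(0)-k*[\pi\epsilon R^2]\le2\pi\epsilon RDt .
\end{equation}

A complementary estimate follows from the stationary solution $\psi$ of
(\ref{model}) with the value one on the disk. It carries the flux $4DR$,
increases with $R$, and obeys $\psi\le\min(1,R/r)$. Green's identity gives
\begin{equation}
 \label{green}
 \dot\Omega=4D\epsilon R+\int\psi\,\partial_tu\,d^3r .
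\end{equation}
Without the last term this is the growth equation of Ref.~\cite{Burghaus}
for a flat droplet. The last term is nonnegative, because the maximum
principle applied to $u(t+\delta)-u(t)$ shows that $u$ increases with time.
Since $\partial_t\psi\ge0$, its time integral is at most
$\int\psi u\,d^3r$. With (\ref{hemi}) one finds
\begin{equation}
 \label{boundY}
 0\le\Omega(t)-\Omega(0)-4D\int_0^t\epsilon R\,dt'
 \le\epsilon R^2\left(4\sqrt{\pi Dt}+\tfrac{2\pi}3R\right).
\end{equation}
Thus the quasistationary theory is a lower bound on the growth, and it is
accurate for $R\ll\sqrt{Dt}$. For $R\gg\sqrt{Dt}$ the memory term in
(\ref{boundX}) takes over. The same two limits are familiar from disk
electrodes of fixed radius \cite{Shoup}. The bounds above hold for an
arbitrary growth history, which allows the feedback of the flux on $R$ to be
controlled.

For $T>T_w$ a large droplet is a pancake \cite{deGennes,Joanny,Bausch} with
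$\Omega=\pi F_pR^2+O(R)$ and $h_\Omega=h_p+O(1/R)$. Here $h_p$ is the
position of the prewetting line and $F_p$ is the jump of the thickness
across it. Define
\begin{equation}
 L=\frac{nF_p}{c_0\Gamma(h-h_p)},\qquad \lambda=\frac D{L^2}.
\end{equation}
Then $\pi\epsilon R^2=\Omega/L+O(\sqrt\Omega)$. For a pancake well above the
critical size, but with $R\ll L$, Eq.~(\ref{boundY}) gives the known linear
law, $R\simeq2Dt/\pi L$. At all times Eq.~(\ref{boundX}) gives
\begin{equation}
 \label{abel}
 \Omega=L^{-1}k*\Omega+\rho,\qquad
 |\rho|\le\text{const}\,(1+t)\sqrt\Omega .
\end{equation}

This equation determines the late stage. Since
$|\rho|\le\Omega/2+\text{const}\,(1+t)^2$, the volume obeys a linear
Volterra inequality and grows at most exponentially. It also grows at least
exponentially. Indeed $\Omega\to\infty$ by (\ref{green}), so that eventually
$\pi\epsilon R^2\ge\Omega/2L$, and the last time interval of length
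$4\pi/\lambda$ in (\ref{boundX}) gives
$\Omega(t)\ge2\Omega(t-4\pi/\lambda)$. The Laplace transform
\begin{equation}
 \tilde\Omega(s)=\frac{\tilde\rho(s)}{1-\sqrt{\lambda/s}}
\end{equation}
therefore has an abscissa of convergence $0<\alpha<\infty$. As $\Omega$ is
monotonic, $\Omega=O(e^{(\alpha+\delta)t})$ for every $\delta>0$, so
$\tilde\rho$ is analytic for $\re s>\alpha/2$. The transform of a positive
function is singular at its abscissa of convergence \cite{Widder}. This
forces $\alpha=\lambda$ and $\tilde\rho(\lambda)>0$. The resolvent kernel of
(\ref{abel}) is
\[
 \sqrt{\lambda/\pi t}+\lambda e^{\lambda t}\erfc(-\sqrt{\lambda t})
 =2\lambda e^{\lambda t}+O(t^{-1/2}).
\]
Its convolution with $\rho$ gives
$\Omega=2\lambda\tilde\rho(\lambda)e^{\lambda t}+O(e^{(\lambda/2+\delta)t})$,
or
\begin{equation}
 \label{exp}
 R\simeq R_\infty\exp\left(\frac{Dt}{2L^2}\right)
\end{equation}
with a constant $R_\infty>0$. The rate is quadratic in $h-h_p$ and is
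independent of the initial droplet. Physically, each newly covered piece of
the wall meets almost undepleted vapor, so that the flux becomes
proportional to the area of the droplet.

At $T=T_w$ one has $V(f_0)=V(\infty)=0$ and $V>0$ in between. In
Ref.~\cite{Burghaus} the radius and the height $F$ are related by
$R\propto F^{(\sigma+1)/2}$. This form does not account for the line tension
\begin{equation}
 \tau(F)=\int_{f_0}^F\sqrt{2\gamma V}\,df ,
\end{equation}
which tends to a positive constant for $\sigma>3$ and behaves as
$\sqrt{2\gamma a}\,\ln F$ for $\sigma=3$ \cite{Joanny,Indekeu}. The
importance of the line tension for nucleation is known
\cite{Joanny,Blokhuis}. In the present case it makes a large droplet a
parabolic cap with
\begin{equation}
 \label{cap}
 \Omega\simeq\frac\pi2R^2F,\qquad 2\gamma F^2\simeq\tau(F)R
\end{equation}
for every $\sigma\ge3$.

To prove this, let $R_*$ and $F_*$ solve (\ref{cap}) with equality signs,
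and put $\tau_*=\tau(F_*)$ and
$E_*=\pi\gamma F_*^2+2\pi\tau_*R_*=5\pi\gamma F_*^2$. Define a large
thickness $b_1$ by $V(b_1)=\tau_*/R_*$. Then
$b_1\propto(F_*/\tau_*)^{2/(\sigma-1)}\ll F_*$ and $\tau(b_1)\simeq\tau_*$.
As a trial profile take $b_1+F_*(1-r^2/R_*^2)$ for $r<R_*$, continued by the
decreasing solution of $\gamma f'^2/2=V$. The gradient energy of the cap is
$\pi\gamma F_*^2$. Its potential energy is at most
$(\pi R_*^2/F_*)\int_{b_1}^\infty V\,df=O(E_*b_1/F_*)$. Apart from an
exponential tail the foot has a width $O(R_*b_1/F_*)$, so its energy is
$\simeq2\pi\tau_*R_*$. The volume is adjusted to $\Omega$ by a relative
change $o(1)$ of the height. Hence the minimal energy obeys
$E\le E_*[1+o(1)]$.

For the converse, the minimizing profile may be taken radially decreasing by
symmetrization. Let $R_b$ be its radius at the level $b=b_1/\ln(b_1/f_0)$.
This level satisfies $\tau(b)\simeq\tau_*$ and $V(b)\gg\tau_*/R_*$. The
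inequality $\gamma f'^2/2+V\ge|f'|\sqrt{2\gamma V}$ shows that the region
$r>R_b$ costs at least $2\pi\tau(b)R_b$, so $R_b=O(R_*)$. The potential
energy alone limits the area of the ring $R_b<r<R$ to
$O(E_*/V(b))=o(R_*^2)$. The volume below the level $b$ is therefore
$o(\Omega)$. Above this level the gradient energy at given volume is
smallest for a parabola. Adding the two regions gives
\begin{equation}
 E\ge[1-o(1)]\,\frac{E_*}5
 \left[\left(\frac{R_*}{R_b}\right)^4+4\frac{R_b}{R_*}\right].
\end{equation}
The last bracket has its only minimum, equal to 5, at $R_b=R_*$. Comparison
with the upper bound shows that $R\simeq R_b\simeq R_*$, and that the
deviation from the parabola carries a gradient energy $o(E_*)$. This proves
(\ref{cap}). Since $h_\Omega=dE/d\Omega$ is monotonic, it also follows that
$h_\Omega\simeq2E_*/5\Omega\simeq4\gamma F/R^2$.

The first consequence concerns the quasistationary equation
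$\dot\Omega=4D\epsilon R$ itself. With (\ref{cap}) it integrates to
$(5\pi/6)RF\simeq4D\int\epsilon\,dt$. In Ref.~\cite{Burghaus} the
supersaturation is taken to decay as $h\propto t^{-1/3}$ because of
coarsening in the bulk. In that case $h_\Omega/h\to0$, and
\begin{equation}
 \label{qs}
 F^3\simeq\frac{18\,\tau}{5\pi\gamma}\,D\,\epsilon(t)\,t,\qquad
 R\propto\tau^{-1/3}t^{4/9},\qquad F\propto\tau^{1/3}t^{2/9}.
\end{equation}
For retarded forces the exponents $4/9$ and $2/9$ replace the values $10/21$
and $4/21$ of Ref.~\cite{Burghaus}. For nonretarded forces the exponents
agree, but logarithmic factors appear through $\tau\propto\ln t$.

At constant $h$ the quasistationary law is $R\propto\tau^{-1/3}t^{2/3}$,
which again overtakes $\sqrt{Dt}$. With $\epsilon_\infty=c_0\Gamma h/n$, the
late stage of (\ref{model}) is instead
\begin{equation}
 \label{Twlaw}
 F\simeq\frac{32}{15\sqrt\pi}\,\epsilon_\infty\sqrt{Dt},\qquad
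 R\simeq\frac{2048}{225\pi}\,\frac{\gamma\epsilon_\infty^2}{\tau(F)}\,Dt .
\end{equation}
Thus $R\propto t$ for retarded and $R\propto t/\ln t$ for nonretarded
forces.

To derive (\ref{Twlaw}), write $\pi R^2=G(\Omega)$. By (\ref{cap}), $G$ is
$\Omega^{4/5}$ times a slowly varying factor. Let $\Omega_*(t)$ be the
volume of the cap (\ref{Twlaw}). The identity
$k*t^2=(16/15\sqrt\pi)\,t^2\sqrt{Dt}$ shows that
$\Omega_*\simeq\epsilon_\infty k*G(\Omega_*)$. It remains to show that
$m=\Omega/\Omega_*$ tends to one. The times between $t/2$ and $t$ in
(\ref{boundX}) give $\Omega(t)\ge\text{const}\sqrt t\,G(\Omega(t/2))$.
At late times this implies
\[
 m(t)\ge\text{const}\,\min\{1,m(t/2)\}^{9/10},
\]
where the exponent $9/10$ absorbs the slowly varying factor. By iteration
$m$ stays away from zero. Consequently $RF/t\to\infty$, the error term in
(\ref{boundX}) is $o(\Omega)$, and $\Omega\simeq k*[\epsilon G(\Omega)]$.
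The right-hand side is at most $2\epsilon_\infty G(\Omega)\sqrt{Dt/\pi}$, so
$F=O(\sqrt t)$ and $m$ is bounded. The same relation now gives
$\limsup m\le(\limsup m)^{4/5}$ and $\liminf m\ge(\liminf m)^{4/5}$. Hence
$m\to1$.

In the partial wetting regime, $T<T_w$, a flat cap has $\Omega\propto R^3$.
At constant $h$ the lower bound in (\ref{boundY}) and the upper bound in
(\ref{boundX}) then confine $R/\sqrt t$ between two positive constants. Here
the memory term leaves the quasistationary exponent unchanged.

So far the flow inside the droplet has been infinitely fast. This cannot
remain true under the law (\ref{exp}), since all the condensed liquid has to
be carried to the edge. Consider therefore a prewetting droplet with a
finite mobility $M$, which equals $f^3/3\eta$ for a film of viscosity
$\eta$. The mobility of the thin film is neglected and the edge is treated
as a sharp line with tension $\tau_p$. For $h-h_p\ll|h_p|$ the thickness of
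the droplet can be taken as constant.

Write the local chemical potential as $h-(h-h_p)\phi$, and let
$j=-\partial_z\phi|_{z=0}$. The field $\phi$ obeys the diffusion equation,
with $j=0$ outside the droplet. Inside, the liquid current
$M(h-h_p)\nabla\phi$ removes what condenses and delivers it to the edge.
Together with local equilibrium at the edge this gives
\begin{equation}
 \label{viscous}
 j=\ell\,\nabla^2\phi\ \text{ on the droplet},\qquad
 \phi=1-R_c\kappa,\quad Lv_n=D\ell\,\partial_n\phi\ \text{ at the edge}.
\end{equation}
Here $\kappa$ and $v_n$ are the curvature and the normal velocity of the
edge, $\partial_n$ is the outward derivative taken from inside, and
\begin{equation}
 \ell=\frac{Mn}{Dc_0\Gamma},\qquad R_c=\frac{\tau_p}{F_p(h-h_p)} .
\end{equation}
The previous problem is recovered for $\ell\to\infty$. The ratio $\ell/L$ is
proportional to $h-h_p$, whereas $\chi=R_c/L=\tau_pc_0\Gamma/nF_p^2$ does
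not depend on $h$ and is proportional to the vapor density.

The edge of a very large droplet is locally straight. Let it move with the
velocity $v=Dp$, with the droplet at $x<0$ in the comoving frame. The
problem can then be solved by the Wiener-Hopf method \cite{Noble}. To
include deformations from the start, consider a field with the wall value
$\varphi(x)e^{iqy+D\omega t}$ which is bounded behind the edge and decays
exponentially ahead of it. Split
$\hat\varphi(s)=\int\varphi e^{-sx}dx$ into the contributions
$\hat\varphi_-$ from $x<0$ and $\hat\varphi_+$ from $x>0$. The diffusion
equation and the first of Eqs.~(\ref{viscous}) give
\begin{equation}
 \label{transforms}
 \hat j=\Lambda\hat\varphi,\qquad
 \Lambda=\sqrt{q^2+\omega-ps-s^2},\qquad
 \hat j/\ell=(s^2-q^2)\hat\varphi_-+A+Bs ,
\end{equation}
with $\re\Lambda>0$, $A=\varphi'(-0)$ and $B=\varphi(0)$. Elimination of
$\hat\varphi_-$ leads to
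\begin{equation}
 \label{WH}
 K\,\hat j/\ell=(q^2-s^2)\hat\varphi_++A+Bs,\qquad
 K=1+\ell\,(q^2-s^2)/\Lambda .
\end{equation}

The steady edge, marked by an index 0, has $q=\omega=0$, $A=Lp/\ell$ and
$B=1$. Its kernel $K_0$ has cuts along $s\ge0$ and $s\le-p$. A zero of $K_0$
requires $\ell^2s^3+s+p=0$ and $\re s^2>0$. The cubic has one real root
$-s_0$ with $0<s_0<p$. Its other roots,
$s_0/2\pm i(\ell^{-2}+3s_0^2/4)^{1/2}$, have $\re s^2<0$. Thus $-s_0$ is the
only zero. On the imaginary axis $\re K_0>0$ and $K_0\simeq\ell|s|$ at
infinity, so the phase of $K_0$ does not wind. Hence $K_0=K_{0+}K_{0-}$ with
\begin{equation}
 \ln K_{0+}(s)=\frac1{2\pi i}\int
 \left(\frac1{s-s'}+\frac1{s'}\right)\ln K_0(s')\,ds' .
\end{equation}
This and all later contour integrals run upwards along a vertical line with
real part $-s_0/2$. The factor $K_{0+}$ is regular and nonzero for
$\re s>-s_0$, and $K_{0-}$ is so for $\re s<0$. Both grow like $|s|^{1/2}$,
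and $K_{0+}(0)=1$.

After division by $K_{0+}$ the two sides of (\ref{WH}) define an entire
function. It is $o(|s|^{1/2})$, because $j_0$ is integrable and $\varphi_0$
is continuous at the edge. It is therefore constant, and its value at $s=0$
gives
\begin{equation}
 \label{steady}
 K_{0-}\hat j_0/\ell=A,\qquad A+s-s^2\hat\varphi_{0+}=AK_{0+}.
\end{equation}
Regularity of $\hat\varphi_{0+}$ at $s=0$ requires $Ag_1=1$, where
\begin{equation}
 g_\nu=\partial_s^\nu\ln K_{0+}(0)
 =-\frac{\nu!}{2\pi i}\int\frac{\ln K_0}{s^{\nu+1}}\,ds .
\end{equation}
Now fold the contour onto the positive axis. With $P=p\ell$, the phase of
$K_0$ at $s=p\xi\pm i0$ is $\mp\arctan(P\xi^{3/2}/\sqrt{1+\xi})$. This gives
$pg_1=W(P)$, and the velocity $v=DP/\ell$ is fixed by
\begin{equation}
 \label{velocity}
 \frac\ell L=W(P)\equiv\frac1\pi\int_0^\infty\frac{d\xi}{\xi^2}\,
 \arctan\frac{P\,\xi^{3/2}}{\sqrt{1+\xi}} .
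\end{equation}

The function $W$ increases strictly from zero to infinity, so there is
exactly one steady velocity for each $\ell/L$. Its derivative is
\[
 W'(P)=\frac1\pi\int_0^\infty
 \frac{\sqrt{1+1/\xi}\;d\xi}{1+\xi+P^2\xi^3}.
\]
For $P\to0$, splitting this integral at a point $1\ll\xi\ll1/P$ gives
$W'\simeq\pi^{-1}\ln(4/P)$. For $P\to\infty$, rescaling $\xi$ by $P^{-2/3}$
in (\ref{velocity}) gives $W\simeq P^{2/3}$. Consequently
\begin{equation}
 \label{limits}
 v\simeq\frac{\pi D}{L\ln(L/\ell)}\quad(\ell\ll L),\qquad
 v\simeq\frac{D\,\ell^{1/2}}{L^{3/2}}\quad(\ell\gg L).
\end{equation}
In the first limit the edge acts as a line sink, like a crystal step fed by
volume diffusion \cite{Chernov,Gilmer}. In the second
$v\propto(h-h_p)^{3/2}\eta^{-1/2}$. A finite viscosity thus allows linear
growth again, but in neither limit with the quasistationary velocity
$2D/\pi L$.

A front driven by diffusion can be morphologically unstable
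\cite{Mullins,Bales}, and fingering has been found at the boundary between
two film thicknesses during evaporation \cite{Samid,Lyushnin}. To examine
the present edge, displace it by $\zeta e^{iqy+D\omega t}$, with small $q>0$
and small $\omega$, $\re\omega\ge0$. Write $\phi$ as the displaced steady
field plus a bounded correction $w\,e^{iqy+D\omega t}$. To first order
Eqs.~(\ref{viscous}) become
\[
 j_w=\ell\,(w''-q^2w+q^2\zeta\varphi_0')\quad(x<0),\qquad
 w(0)=-R_cq^2\zeta,\qquad \ell\,w'(-0)=L\omega\zeta .
\]
The combination $w-\zeta\partial_x\phi_0$ solves the homogeneous diffusion
equation and has the flux $\hat j=\hat j_w-\zeta s\hat j_0$. Transforming
the equation for $j_w$ and subtracting $\zeta s\hat j_0$ reproduces
(\ref{transforms}) and (\ref{WH}), with
$\hat\varphi_-=\hat w_--\zeta(s\hat\varphi_{0-}+1)$ and
\begin{equation}
 A=w'(-0)=\frac{\zeta\omega}{pg_1},\qquad
 B=w(0)-\zeta\varphi_0'(-0)=-\frac{\zeta\beta}{g_1},\qquad
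 \beta=1+R_cg_1q^2 .
\end{equation}

The phase of $K$ does not wind along the imaginary axis, where $\re K>0$. By
continuity it does not wind along the integration contour either, so $K$ has
no zeros in between. It factorizes as $K_+K_-$ with
\begin{equation}
 \ln\frac{K_+(s)}{K_{0+}(s)}=\frac1{2\pi i}\int
 \frac{\ln[K(s')/K_0(s')]}{s-s'}\,ds' ,
\end{equation}
and $K_\pm/K_{0\pm}\to1$ at infinity. Since $\hat j_w\to0$ there,
Eq.~(\ref{steady}) shows that the entire function is now
\[
 K_-\hat j/\ell=\frac{(q^2-s^2)\hat\varphi_++A+Bs}{K_+}
 =C-\frac{\zeta s}{g_1},
\]
with a constant $C$. A mode exists precisely when $\hat\varphi_+$ has no
pole at $s=q$ and $\hat\varphi_-$ has none at $s=-q$. Conditions of this
kind also determine the spectrum of edge plasmons \cite{Volkov}. They read
$C-\zeta q/g_1=(A+Bq)/K_+(q)$ and $C+\zeta q/g_1=(A-Bq)K_-(-q)$. With
$K(-q)=1$, elimination of $C$ gives the dispersion relation
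\begin{equation}
 \label{dispersion}
 \frac{\omega/p+\beta q}{K_+(-q)}-\frac{\omega/p-\beta q}{K_+(q)}=2q .
\end{equation}

The factor $K_+$ is analytic in $s$, $q^2$ and $\omega$ near the origin,
with $\ln K_+=g_1s+g_2s^2/2+g_qq^2+g_\omega\omega+\dots$. The kernel depends
only on $q^2-s^2$ and $\omega-ps$. At $q=\omega=0$ one therefore has
\[
 s\,\partial_\omega\ln K=-\partial_p\ln K_0,\qquad
 2s\,\partial_{q^2}\ln K=(p\,s^{-1}\partial_p-\partial_s)\ln K_0 .
\]
Insertion into the integral for $K_+$ and an integration by parts give
$g_\omega=-\partial_pg_1$ and $g_q=p\,\partial_pg_2/4-g_2/2$. After division
by $2q$, Eq.~(\ref{dispersion}) becomes
\begin{equation}
 \frac\omega p\,\partial_p(pg_1)
 +q^2\left(R_cg_1+\frac{g_1^2}2-\frac p4\,\partial_pg_2\right)
 =O\!\left((q^2+|\omega|)^2\right).
\end{equation}
The remaining coefficient is
$\partial_pg_2=(\ell/2\pi i)\int ds/[\Lambda^2(\Lambda-\ell s^2)]$, taken at
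$q=\omega=0$. Subtract from the integrand the term $(-ps)^{-3/2}$, whose
integral vanishes, and fold the contour as before. The result is
$p^3\partial_pg_2=4Z(P)$ with
\begin{equation}
 Z(P)=\frac P{4\pi}\int_0^\infty\frac{d\xi}{\xi^{3/2}}
 \left[1-\frac1{\sqrt{1+\xi}\,(1+\xi+P^2\xi^3)}\right].
\end{equation}
By the implicit function theorem there is a single root near the origin,
\begin{equation}
 \label{longwave}
 \omega=\frac{Z-W^2/2-\chi P}{P\,W'}\;q^2+O(q^4).
\end{equation}

The edge is unstable whenever the numerator in (\ref{longwave}) is positive.
For $P\to0$ one has $Z\simeq P/\pi$ and $W^2/P\to0$, so that
$\omega\simeq(1-\pi\chi)q^2/\ln(4/P)$. Hence for $\chi<1/\pi$ the edge is
always unstable sufficiently close to the prewetting line. For $P\to\infty$
one has $Z\simeq P^{4/3}/6$ and $\omega\simeq-\ell q^2/2L$, so that fast
flow damps the long waves. The rescaling of $\xi$ by $P^{-2/3}$ shows that
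$P^{-2/3}W$ increases and $P^{-4/3}Z$ decreases strictly with $P$. The
equation $W^2=2Z$ therefore has exactly one solution $P_c$. For $\chi=0$ the
long-wave instability occurs precisely for $\ell/L<W(P_c)$, and above this
threshold it is absent for every $\chi\ge0$.

The laws (\ref{exp}) and (\ref{Twlaw}) hold for every growing solution of
the model (\ref{model}). For finite viscosity, the steady edge and its
long-wave mode have been found exactly within (\ref{viscous}). The approach
of a finite droplet to this state has not been proved, and the other modes
and the nonlinear stage of the instability have not been analyzed. A
comparison of (\ref{exp}) with (\ref{limits}) suggests that the exponential
stage covers the range $L\ll R\ll\sqrt{\ell L}$, and thus requires
$\ell\gg L$.

At $T_w$ the equilibrium shape presupposes $\eta\dot R/\gamma\ll(F/R)^3$
\cite{deGennes}, which limits the range of (\ref{qs}) and (\ref{Twlaw}) in a
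viscous liquid. Equation (\ref{qs}) also shares with Ref.~\cite{Burghaus}
the neglect of screening by the bulk droplets. Finally, all results refer to
a single droplet, and apply until its diffusion field meets those of its
neighbors.

\end{document}
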